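# Adjacency of arbitrary finite families of n-adic grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of grids in $\mathbb R^d$ is adjacent if every ball lies in a cell of comparable diameter. Anderson and Hu characterized adjacency for exactly $d+1$ axis-parallel grids. We characterize it for any finite number of grids, with arbitrary integer bases, each independently rotated, dilated or sheared. We also determine which bases and orientations can occur in an adjacent family. For $d+1$ grids we obtain an exact quantitative formula, and with it the best constant in Mei's lemma for every prime base and every dimension. Finally, we find the number of grids needed for a prescribed constant, up to a factor $O(d\log d)$.

## 1. Introduction

### 1.1 Known results

Extending work of Mei [12], Conde [8] showed that there are $d+1$ adjacent dyadic grids in $\mathbb R^d$, and that $d$ grids never suffice. His grids cover each axis-parallel cube by a dyadic cube at most $2p_d$ times as wide, where $p_d$ is the least odd integer greater than $d$. Similar shifts appear in Chan [7]. The constant can be lowered to $6$ with $2^d$ grids [10], and to $3$ with $3^d$ grids [9].

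Anderson, Hu, Jiang, Olson and Wei [3] characterized adjacent pairs of $n$-adic grids on $\mathbb R$. Anderson and Hu [1, Theorem 1.5] characterized adjacent families of $d+1$ axis-parallel $n$-adic grids in $\mathbb R^d$. The strongest characterization I know is their sequel [2]. It allows the $d+1$ axis-parallel grids to have different bases, and shows that adjacency forces these bases to be powers of one integer.

These proofs use the pigeonhole principle for $d+1$ grids and $d$ common directions, and the resulting conditions concern pairs of grids. They do not apply to more than $d+1$ grids, or to rotated or dilated grids. We remove both restrictions.

### 1.2 Definitions

Write $[d]=\{1,\dots,d\}$ and $\mathbb T=\mathbb R/\mathbb Z$. Let $\|t\|$ be the distance from $t$ to $\mathbb Z$. Balls are open.

A **grid** is specified by an integer *base* $n\ge2$, a basis $\xi_1,\dots,\xi_d$ of $\mathbb R^d$ (the *normals*), and *phases* $\theta_1,\dots,\theta_d:\mathbb Z\to\mathbb T$ satisfying
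$$\theta_s(k+1)=n\,\theta_s(k).$$
Its *cells of level $k$* are the sets
$$\{x:\ a_s\le n^k\langle\xi_s,x\rangle<a_s+1\text{ for all }s\},\qquad a_s\equiv\theta_s(k)\pmod 1.$$
Its *walls of level $k$* are the hyperplanes on which $n^k\langle \xi_s,x\rangle\equiv\theta_s(k)$ for some $s$. Each cell is a union of $n^d$ cells of the next level. We use the following fact throughout.

> **(W)** An open convex set lies in a cell of level $k$ if and only if it meets no wall of level $k$. If it meets such a wall, it lies in no cell of level $\ge k$.

The base and normals form the **shape** of the grid. A finite family is **adjacent** if, for some $C$, every ball of radius $\rho$ lies in a cell of diameter at most $C\rho$ from one of the grids.

A grid is **standard** if $\xi_s=e_s$ for all $s$. The standard grids are exactly the grids $\mathcal G(\delta,\mathcal L)$ of [1], through
$$\theta_s(k)=n^k\delta_s\quad(k\ge0),\qquad \theta_s(-j)=n^{-j}\big(\delta_s+\mathcal L(j)_s\big)\quad(j>0).\tag{1}$$

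If $\gcd(n,q)=1$ and $k\in\mathbb Z$, let $[n^k]_q$ denote the power computed in $\mathbb Z/q\mathbb Z$. Then $k\mapsto[n^k]_q\,a/q$ is a phase for every integer $a$.

### 1.3 New results

Let $\mathcal G_1,\dots,\mathcal G_N$ be grids with bases $n_i$, normals $\xi_{i,s}$ and phases $\theta_{i,s}$. Call two bases *commensurable* if they have a common positive integer power. This splits $[N]$ into **classes**.

For each class $I$, fix a common power $b_I=n_i^{p_i}$ $(i\in I)$ and set $\varphi_{i,s}(k)=\theta_{i,s}(p_ik)$. Then $\varphi_{i,s}(k+1)=b_I\varphi_{i,s}(k)$. The walls of $\mathcal G_i$ of level $p_ik$ are given by $b_I^k\langle\xi_{i,s},x\rangle\equiv\varphi_{i,s}(k)$.

A map $\sigma:I\to[d]$ selects one normal from each grid of the class. Fix any finite generating set $U_\sigma$ of the group of integer relations
$$\Lambda_\sigma=\Big\{u\in\mathbb Z^I:\ \sum_{i\in I}u_i\,\xi_{i,\sigma(i)}=0\Big\}.$$
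These sets do not depend on the phases or on the scale. With $\max\emptyset=0$, define
$$D_I(k)=\min_{\sigma:I\to[d]}\ \max_{u\in U_\sigma}\Big\|\sum_{i\in I}u_i\,\varphi_{i,\sigma(i)}(k)\Big\|,\qquad D(r)=\max_I D_I\big(k_I(r)\big),$$
where $k_I(r)=\lceil\log_{b_I}(1/r)\rceil$ for $r>0$.

**Theorem A.** *The grids $\mathcal G_1,\dots,\mathcal G_N$ are adjacent if and only if $\inf_{r>0}D(r)>0$. More precisely, the following hold with constants independent of the phases.*

*(a) There is $A$ such that, for every $r>0$, every ball of radius at most $rD(r)/A$ lies in a cell of diameter at most $Ar$.*

*(b) For every $C\ge1$ there are $\eta>0$ and $R\ge1$ with the following property. If $D(r)<\eta$ and $y\in\mathbb R^d$, then some ball $B(x,\rho)$ with $|x-y|\le Rr$ and $r/R\le\rho\le r$ lies in no cell of diameter at most $C\rho$.*

For standard grids one may take $U_\sigma=\{e_i-e_j:\sigma(i)=\sigma(j)\}$, which gives
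$$D_I(k)=\min_{I=I_1\sqcup\dots\sqcup I_d}\ \max_{s\in[d]}\ \max_{i,j\in I_s}\|\varphi_{i,s}(k)-\varphi_{j,s}(k)\|.\tag{2}$$
Empty parts are allowed in (2).

No relation involving two different classes appears in Theorem A. Thus, up to constants, each scale must be handled by a single class, although that class may change with the scale.

Call $J\subset[N]$ **deficient** if $J$ lies in one class and
$$\dim_{\mathbb Q}\operatorname{span}_{\mathbb Q}\{\xi_{i,s}:i\in J,\ s\in[d]\}<|J|.$$
The dimension is at least $d$ when $J\neq\emptyset$, so a deficient set has at least $d+1$ elements.

**Theorem B.** *(i) Given $N$ shapes, one can choose phases making the grids adjacent if and only if there is a deficient set.*

*(ii) In an adjacent family of at most $2d+1$ grids, some class is adjacent by itself. For every $d$ this fails for $2d+2$ grids.*

For $d+1$ grids the criterion becomes an exact formula. A **circuit** is a pair $(J,\sigma)$, with $J\subset[N]$ and $\sigma:J\to[d]$, such that $(\xi_{i,\sigma(i)})_{i\in J}$ is a minimal linearly dependent family over $\mathbb R$. Suppose that all the normals span a $d$-dimensional space over $\mathbb Q$. Then they have rational coordinates in the basis $(\xi_{1,s})_s$. So each circuit has a relation $\sum_{i\in J}u_i\xi_{i,\sigma(i)}=0$ with integers $u_i$ of greatest common divisor $1$, unique up to sign.

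**Theorem C.** *A family of $d+1$ grids is adjacent if and only if*

1. *all bases are commensurable (write $b$ for the chosen common power);*
2. *the normals span a $d$-dimensional space over $\mathbb Q$;*
3. *every circuit satisfies $\inf_{k\in\mathbb Z}\big\|\sum_{i\in J}u_i\varphi_{i,\sigma(i)}(k)\big\|>0$.*

*Moreover, assume conditions 1 and 2. Let $K=-K$ be a nonempty bounded open convex set, and put $h_K(\xi)=\sup_{x\in K}\langle\xi,x\rangle$. Let $k\in\mathbb Z$ and $\lambda>0$. Every translate of $\lambda K$ lies in a cell of level $p_ik$ of some $\mathcal G_i$ if and only if*
$$\lambda\le\lambda_k:=b^{-k}\min_{\text{circuits}}\frac{\big\|\sum_{i\in J}u_i\varphi_{i,\sigma(i)}(k)\big\|}{\sum_{i\in J}|u_i|\,h_K(\xi_{i,\sigma(i)})}.\tag{3}$$

For standard grids, the circuits are the pairs of equal normals. With a common base $n$, condition 3 therefore reads
$$\mu:=\inf_{k\in\mathbb Z}\ \min_{s,\ i\ne j}\|\theta_{i,s}(k)-\theta_{j,s}(k)\|>0.\tag{4}$$
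By (1), the range $k\ge0$ gives the "$n$-far" condition of [1, Theorem 1.5], and $k\to-\infty$ gives its condition on location functions. Condition 1 recovers the restriction on bases in [2].

Say that standard grids *cover with constant $C$* if every open axis-parallel cube of side $\ell$ lies in a cell of side at most $C\ell$.

**Theorem D.** *Consider standard grids of base $n$.*

*(i) The least constant with which $d+1$ adjacent grids cover is exactly $n/\mu$.*

*(ii) Let $\Gamma(d,n)$ be the infimum of this constant over all such families, and let $g=\gcd(n,d+1)$. If $g=1$, then $\Gamma(d,n)=n(d+1)$. If $g>1$, then*
$$\Gamma(d,n)\ge n(d+1)+g,$$
*with equality if $n\mid d+1$ or $d+1\mid n$.*

*(iii) No finite family covers with a constant $C\le n$. For $C>n$, put $\alpha=1-n/C$. The least number $\nu$ of grids that cover with constant $C$ satisfies*
$$\alpha^{-d}\le\nu\le\big\lceil 2(d+1)\,\alpha^{-d}\log(3nd/\alpha)\big\rceil.$$

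Part (ii) determines $\Gamma(d,n)$ whenever $n$ or $d+1$ is prime. In particular, Conde's constant $2p_d$ is optimal in every dimension. I do not determine $\Gamma(d,n)$ when $1<g<\min(n,d+1)$.

By (iii), $3^d$ dyadic grids are necessary for the constant $3$. The constant $6$, however, needs only $O((3/2)^d\,d\log d)$ grids instead of $2^d$, and the base $3/2$ is sharp.

## 2. Two lemmas

The first lemma is a uniform form of Kronecker's theorem. Its proof is the classical positive-kernel argument, in the spirit of Bohr and Jessen [5].

**Lemma 1.** *Given $N,d$ and $0<\varepsilon<1/2$, there is an integer $H\ge1$ such that for every $\gamma>0$ there is $R_0$ with the following property. Let $\omega_1,\dots,\omega_N\in\mathbb R^d$ and $z\in\mathbb T^N$. Suppose that every $u\in\mathbb Z^N$ with $|u|_\infty\le H$ satisfies*
$$\Big|\sum_iu_i\omega_i\Big|\ge\gamma\qquad\text{or}\qquad\|u\cdot z\|\le\tfrac14 .$$
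*Then some $w\in\mathbb R^d$ with $|w|\le R_0$ satisfies $\|\langle\omega_i,w\rangle-z_i\|<\varepsilon$ for all $i$.*

*Proof.* Put $\psi(t)=(\sin\pi t/\pi t)^2$, with $\psi(0)=1$. The function
$$f(t)=\prod_{i=1}^N\varepsilon^{-1}(1-\|t_i\|/\varepsilon)_+$$
on $\mathbb T^N$ has Fourier coefficients $\hat f(u)=\prod_i\psi(\varepsilon u_i)\ge0$. Their sum is $f(0)=\varepsilon^{-N}$. Choose $H$ so that $\sum_{|u|_\infty>H}\hat f(u)\le1/3$.

The function $G(w)=\prod_{s=1}^dS^{-1}(1-|w_s|/S)_+$ on $\mathbb R^d$ has Fourier transform $\hat G(\zeta)=\prod_s\psi(S\zeta_s)\in[0,1]$. For $|\zeta|\ge\gamma$ we have $\hat G(\zeta)\le d/(\pi S\gamma)^2$. Choose $S$ so that this bound is at most $\varepsilon^N/3$. Expanding $f$ gives
$$\int f\big((\langle\omega_i,w\rangle-z_i)_i\big)\,G(w)\,dw=\sum_{u\in\mathbb Z^N}\hat f(u)\,\hat G\Big(\sum_iu_i\omega_i\Big)\cos(2\pi u\cdot z).$$

The term $u=0$ equals $1$. The terms with $|u|_\infty\le H$ and $\|u\cdot z\|\le1/4$ are nonnegative. The other terms with $|u|_\infty\le H$ have total absolute value at most $1/3$, and so do the terms with $|u|_\infty>H$. Hence the integral is positive. Any $w$ at which the integrand is positive has the required property, with $R_0=S\sqrt d$. ∎

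The second lemma separates the classes. Powers of incommensurable bases can satisfy linear relations. The lemma avoids any given finite set of such relations by moving a bounded number of levels, while keeping the mesh sizes comparable. It is essential that the factor $2$ in (i) does not depend on $V$.

**Lemma 2.** *Let $b_1,\dots,b_h\ge2$ be pairwise incommensurable integers, and let $b=\max_I b_I$. Let $V\subset(\mathbb R^d)^h\setminus\{0\}$ be finite and nonempty. There are a finite set $\mathcal M\subset\mathbb Z_{\ge0}^h$ and $\gamma>0$ such that:*

*(i) $\max_Ib_I^{m_I}\le2\min_Ib_I^{m_I}$ for every $m\in\mathcal M$;*

*(ii) for every $c\in[1,b]^h$ there is $m\in\mathcal M$ with $\big|\sum_Ic_Ib_I^{m_I}v_I\big|\ge\gamma$ for all $v\in V$.*

*Proof.* Put $L=h|V|$ and $\kappa=(\log2)/(2L)$. Apply Dirichlet's simultaneous approximation theorem to the numbers $1/\log b_I$. It gives integers $t\ge1$ and $a_I$ with $|a_I\log b_I-t|\le\kappa$ for all $I$. Since $\kappa<1$, each $a_I$ is positive.

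The numbers $\beta_I=b_I^{a_I}$ are distinct, by incommensurability. Their ratios are at most $2^{1/L}$. So
$$\mathcal M=\{(ja_1,\dots,ja_h):j=0,\dots,L\}$$
satisfies (i).

Fix $c$. For each $v\in V$, some coordinate of $j\mapsto\sum_Ic_I\beta_I^{\,j}v_I$ is a nontrivial real combination of $h$ distinct real exponentials. By Rolle's theorem and induction on $h$, it has at most $h-1$ real zeros. Since $(h-1)|V|<L+1$, some $j\in\{0,\dots,L\}$ makes the sum nonzero for all $v\in V$.

Thus the continuous function
$$c\longmapsto\max_{m\in\mathcal M}\ \min_{v\in V}\Big|\sum_Ic_Ib_I^{m_I}v_I\Big|$$
is positive on the compact set $[1,b]^h$. Let $\gamma$ be its minimum. ∎

## 3. Proof of Theorem A

Let $b=\max_Ib_I$ and $l=\min_{i,s}|\xi_{i,s}|$. Let $\Delta_-$ and $\Delta_+$ be the least and greatest diameters of the cells of level $0$. For $i\in I$, a cell of $\mathcal G_i$ of level $p_ik$ has diameter between $\Delta_-b_I^{-k}$ and $\Delta_+b_I^{-k}$. Also,
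$$1\le r\,b_I^{k_I(r)}<b_I.\tag{5}$$

**Proof of (a).** Let $M\geq 1$ bound all the sums $\sum_i|u_i||\xi_{i,\sigma(i)}|$ with $u\in U_\sigma$. Take $A>\max(bM,\Delta_+)$.

Suppose $0<\rho\le rD(r)/A$. Choose a class $I$ with $D_I(k)=D(r)$, where $k=k_I(r)$. Suppose that $B(x,\rho)$ meets a wall of level $p_ik$ of every $\mathcal G_i$ with $i\in I$. Then there is $\sigma:I\to[d]$ such that
$$\|b_I^k\langle\xi_{i,\sigma(i)},x\rangle-\varphi_{i,\sigma(i)}(k)\|<b_I^k\rho\,|\xi_{i,\sigma(i)}|\qquad(i\in I).$$
Combine these inequalities with coefficients $u\in U_\sigma$. The terms containing $x$ cancel, and we get
$$D(r)\le b_I^k\rho M\le bM\,D(r)/A<D(r),$$
a contradiction. By (W), the ball lies in a cell of level $p_ik$ of some $\mathcal G_i$ with $i\in I$. By (5), this cell has diameter at most $\Delta_+r\le Ar$.

**Proof of (b).**

*Step 1: the constants.* Fix
$$0<\varepsilon<\min\Big(\frac12,\ l,\ \frac{\Delta_-l}{2bC}\Big),$$
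and take $H$ from Lemma 1. Let $V$ be the set of all nonzero tuples
$$\Big(\sum_{i\in I}u_i\xi_{i,\sigma(i)}\Big)_I,\qquad \sigma:[N]\to[d],\quad u\in\mathbb Z^N,\quad|u|_\infty\le H.$$
Take $\mathcal M$ and $\gamma$ from Lemma 2, and then $R_0$ from Lemma 1. Let $T_*$ be the largest of the numbers $b_I^{m_I}$ with $m\in\mathcal M$.

The groups $\Lambda_\sigma$ contain only finitely many vectors with $|u|_\infty\le H$. So there is $E\ge1$ such that each of these vectors is a sum of at most $E$ elements of the corresponding set $\pm U_\sigma$. With $h$ the number of classes, put
$$\eta=\frac1{4hET_*},\qquad R=\max\Big(R_0,\ \frac{lT_*}{\varepsilon}\Big).$$

*Step 2: the levels.* Suppose $D(r)<\eta$, and let $y\in\mathbb R^d$. Write $k_I=k_I(r)$ and $c_I=rb_I^{k_I}\in[1,b]$. On each class choose a map attaining the minimum in $D_I(k_I)$. Together these maps give $\sigma:[N]\to[d]$. Abbreviate $\xi_i=\xi_{i,\sigma(i)}$ and $\varphi_i=\varphi_{i,\sigma(i)}$.

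Choose $m\in\mathcal M$ for this $c$ by Lemma 2(ii). Put $k_I'=k_I+m_I$ and $T=\min_Ib_I^{m_I}\in[1,T_*]$. By Lemma 2(i),
$$T\le r\,b_I^{k_I'}\le2bT\qquad\text{for all }I.\tag{6}$$

*Step 3: a point close to a wall of every grid.* For $i\in I$, set
$$\omega_i=r\,b_I^{k_I'}\xi_i,\qquad z_i=\varphi_i(k_I')-b_I^{k_I'}\langle\xi_i,y\rangle.$$
We check the hypothesis of Lemma 1. Let $|u|_\infty\le H$, and put $v_I=\sum_{i\in I}u_i\xi_i$.

If some $v_I$ is nonzero, then $(v_I)_I\in V$, and so
$$\Big|\sum_iu_i\omega_i\Big|=\Big|\sum_Ic_Ib_I^{m_I}v_I\Big|\ge\gamma.$$
If every $v_I$ is zero, then $u|_I\in\Lambda_{\sigma|_I}$ for every $I$, and the terms containing $y$ cancel in $u\cdot z$. Since each $b_I^{m_I}$ is an integer,
$$\|u\cdot z\|=\Big\|\sum_Ib_I^{m_I}\sum_{i\in I}u_i\varphi_i(k_I)\Big\|\le hT_*E\,D(r)<\frac14.$$

Lemma 1 therefore gives $w$ with $|w|\le R_0$ such that $x=y+rw$ satisfies
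$$\|b_I^{k_I'}\langle\xi_i,x\rangle-\varphi_i(k_I')\|<\varepsilon\qquad\text{for every class }I\text{ and every }i\in I.$$

*Step 4: the ball.* Put $\rho=\varepsilon r/(lT)$. Then $r/R\le\rho\le r$ and $|x-y|\le Rr$. For $i\in I$, the distance from $x$ to some wall of $\mathcal G_i$ of level $p_ik_I'$ is less than $\varepsilon b_I^{-k_I'}/|\xi_i|$. By (6) this is at most $\rho$, so $B(x,\rho)$ meets that wall.

By (W) and (6), any cell containing $B(x,\rho)$ has diameter greater than
$$\frac{\Delta_-r}{2bT}=\frac{\Delta_-l}{2b\varepsilon}\,\rho>C\rho.$$
This proves (b).

**The equivalence.** If $\inf D=0$, then (b) excludes every constant $C$. If $\inf D=c>0$, apply (a) with $r=A\rho/c$. Every ball of radius $\rho$ then lies in a cell of diameter at most $A^2\rho/c$. ∎

## 4. Proof of Theorem B

We use Rado's theorem [13]: *a finite family $(X_i)_{i\in I}$ of finite subsets of a vector space has linearly independent representatives $x_i\in X_i$ if and only if $\dim\operatorname{span}\bigcup_{i\in J}X_i\ge|J|$ for every $J\subset I$.* We apply it over $\mathbb Q$, with $X_i$ the set of normals of $\mathcal G_i$.

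**(i)** Suppose a class $I$ contains no deficient set. Rado's theorem gives $\sigma$ with $\Lambda_\sigma=\{0\}$, so $D_I\equiv0$. If there is no deficient set at all, then $D\equiv0$ for every choice of phases, and the family is not adjacent.

Now suppose that $I$ contains a deficient set. Then every $\sigma:I\to[d]$ selects a $\mathbb Q$-dependent family, so $U_\sigma$ contains some $u^\sigma\ne0$. Take a prime $q$ larger than $b_I$, $d^{|I|}$ and all the $|u_i^\sigma|$. The linear forms
$$a\longmapsto\sum_{i\in I}u_i^\sigma a_{i,\sigma(i)}$$
on $\mathbb F_q^{I\times[d]}$ are nonzero, and there are fewer than $q$ of them. Hence there is a point $a$ at which none of them vanishes.

For $i\in I$, put $\theta_{i,s}(k)=[n_i^k]_q\,a_{i,s}/q$. Then
$$\sum_iu_i^\sigma\varphi_{i,\sigma(i)}(k)=\frac{[b_I^k]_q}{q}\sum_iu^\sigma_ia_{i,\sigma(i)}$$
is a nonzero multiple of $1/q$ in $\mathbb T$. So $D_I\ge1/q$ everywhere. By Theorem A the family is adjacent, whatever the remaining phases are.

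**(ii)** If $N\le2d+1$, at most one class has more than $d$ members. Every class with at most $d$ members has $D_I\equiv0$, as shown above. So $\inf D>0$ forces $\inf_kD_I(k)>0$ for one class $I$. That class is adjacent by Theorem A.

For the counterexample, take a prime $q>\max(3,d)$ and an integer $k_0$ with $3^{k_0}\ge2q$. For $i=0,\dots,d$, define standard grids of bases $2$ and $3$, respectively, by
$$\theta_{i,s}(k)=\frac{2^ki}{q},\qquad\theta'_{i,s}(k)=\big([3^{k-k_0}]_q-3^{k-k_0}\big)\frac iq.$$
Powers without brackets are real numbers. By (2), for a class of $d+1$ standard grids, $D_I(k)$ is the least distance between the phases of two of the grids in one coordinate.

For the dyadic class, this distance is at least $1/q$ when $k\ge0$, and it tends to $0$ as $k\to-\infty$. For the triadic class, it is at least $1/q-3^{-k_0}\ge1/(2q)$ when $k\le0$, and it is $0$ when $k\ge k_0$. So neither class is adjacent. Their union has $D(r)\ge1/(2q)$ for all $r$, and is adjacent. ∎

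**Example (five rotated grids).** Identify $\mathbb R^2$ with $\mathbb C$, and let $\zeta=(1+2\sqrt2\,\mathrm i)/3$. Then $|\zeta|=1$. Also, $\zeta$ is not an algebraic integer, so it is not a root of unity. Since $\mathbb Q(\zeta)\cap\mathbb Q(\mathrm i)=\mathbb Q$, no power $\zeta^j$ with $j\ne0$ lies in $\mathbb Q(\mathrm i)$.

Consider the five square dyadic shapes with normals $\zeta^j$ and $\mathrm i\zeta^j$, for $0\le j\le4$. The normals of any two or more of them span $\mathbb Q(\mathrm i,\sqrt2)$, which has dimension $4$. So these five grids can be positioned to be adjacent, but no four of them can. No two of them have parallel walls.

## 5. Proof of Theorem C

If $d+1$ grids are adjacent, Theorem B gives a deficient set, which must be all of $[d+1]$. This yields conditions 1 and 2. Assume these two conditions from now on.

The set $x+\lambda K$ meets a wall of $\mathcal G_i$ of level $p_ik$ with normal $\xi_{i,s}$ exactly when
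$$\|b^k\langle\xi_{i,s},x\rangle-\varphi_{i,s}(k)\|<\lambda b^kh_K(\xi_{i,s}).\tag{7}$$

Suppose that $x+\lambda K$ lies in no cell of the stated levels. Then (7) holds for each $i$, with some $s=\sigma(i)$. The $d+1$ selected normals contain a circuit. Combining (7) with the coefficients of this circuit gives
$$\Big\|\sum_{i\in J}u_i\varphi_{i,\sigma(i)}(k)\Big\|<\lambda b^k\sum_{i\in J}|u_i|\,h_K(\xi_{i,\sigma(i)}).$$
Hence $\lambda>\lambda_k$.

Conversely, let $\lambda>\lambda_k$, and let $(J,\sigma)$ attain the minimum in (3). Its normals have rank $|J|-1$. Extend $\sigma$ to $[d+1]$ one index at a time, raising the rank by one at each step. This is possible because the rank is below $d$ before each step, and the normals of each grid form a basis.

The resulting $d+1$ vectors $\xi_i=\xi_{i,\sigma(i)}$ have rank $d$. So their only linear relation, up to scalars, is $u$ extended by zero.

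Since $\gcd(u_i)=1$, we can choose real numbers $a_i\equiv\varphi_{i,\sigma(i)}(k)$ so that $\tau=\sum_iu_ia_i$ satisfies $|\tau|=\|\tau\|$. Put
$$\epsilon_i=\frac{\tau\,\operatorname{sgn}(u_i)\,h_K(\xi_i)}{\sum_j|u_j|\,h_K(\xi_j)}.$$
Then $\sum_iu_i(a_i-\epsilon_i)=0$. So the system $b^k\langle\xi_i,x\rangle=a_i-\epsilon_i$, $i\in[d+1]$, has a solution $x$. Moreover,
$$|\epsilon_i|\le\lambda_kb^kh_K(\xi_i)<\lambda b^kh_K(\xi_i).$$
By (7), the set $x+\lambda K$ meets a wall of level $p_ik$ of every $\mathcal G_i$. This proves the assertion about (3).

Finally, let $K$ be the unit ball. Condition 3 is equivalent to $c:=\inf_kb^k\lambda_k>0$. If $c>0$, a ball of radius $\rho\in(cb^{-k-1},cb^{-k}]$ lies in a cell of diameter at most $\Delta_+b^{-k}\le\Delta_+b\rho/c$. If $c=0$, then for every $\varepsilon>0$ there is $k$ with $\lambda_k<\varepsilon b^{-k}$. By (W), some ball of radius $\varepsilon b^{-k}$ then lies in no cell of diameter at most $\Delta_-b^{-k}$. So the family is adjacent exactly when $c>0$. ∎

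## 6. Proof of Theorem D

In this section all grids are standard of base $n$. Write $\theta_i(k)=(\theta_{i,s}(k))_s\in\mathbb T^d$.

**Lemma 3.** *Let $C>0$ and $t=n/C$. The following are equivalent.*

1. *The grids cover with constant $C$.*
2. *For every $k$, every open axis-parallel cube of side $tn^{-k}$ lies in a cell of level $k$.*
3. *We have $t\le1$, and for every $k$ the sets $\theta_i(k)+[0,1-t]^d$ cover $\mathbb T^d$.*

*Proof.* We have $x+(0,t)^d\subset a+[0,1)^d$ exactly when $0\le x_s-a_s\le1-t$ for all $s$. So statements 2 and 3 are equivalent.

Assume statement 2. A cube of side $\ell\in(tn^{-k-1},tn^{-k}]$ lies in a cell of side $n^{-k}<C\ell$. This gives statement 1.

Assume statement 1, and let $0<t'<t$. A cube of side $t'n^{-k}$ lies in a cell of side less than $n^{1-k}$, hence in a cell of level $k$. So statement 3 holds with $t'$ in place of $t$. There are finitely many covering sets and they are closed, so we may let $t'\uparrow t$. ∎

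**Proof of (i).** Apply (3) with $b=n$ and $K=(-\frac12,\frac12)^d$. Since $h_K(e_s)=\frac12$, we get
$$\lambda_k=n^{-k}\min_{s,\ i\ne j}\|\theta_{i,s}(k)-\theta_{j,s}(k)\|.$$
So statement 2 of Lemma 3 holds exactly when $n/C\le\mu$.

**Proof of (ii).** Put $N=d+1$, and suppose $\mu>0$. The points $\theta_{i,1}(0)$ cut $\mathbb T$ into $N$ arcs, each of length at least $\mu$. Hence $n/\mu\ge nN$.

Suppose $g>1$. Group these arcs into $g$ blocks of $N/g$ consecutive arcs. The length $S$ of the shortest block satisfies $N\mu/g\le S\le1/g$. Its endpoints belong to two different grids, whose phases at level $1$ differ by $nS$. Since $n/g$ is an integer,
$$\mu\le\|nS\|\le\frac ng-nS\le\frac ng(1-N\mu).$$
Rearranging gives $n/\mu\ge nN+g$.

The following choices, with $i\in[N]$, attain these bounds. The first two are the base-$n$ form of Conde's construction.

- If $g=1$, take $\theta_{i,s}(k)=[n^k]_N\,i/N$. Then $\mu=1/N$.
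- If $n\mid N$, take $\theta_{i,s}(k)=[n^k]_{N+1}\,i/(N+1)$. Then $\mu\ge1/(N+1)$, so $n/\mu\le nN+n=nN+g$.
- If $N\mid n$, put $\beta=n/(N(n+1))$ and take $\theta_{i,s}(k)=(-1)^ki\beta$. These are phases because $(n+1)\beta\in\mathbb Z$. Since $N\beta<1$, we have $\mu=\beta$. So $n/\mu=nN+N=nN+g$.

**Proof of (iii).** Suppose that $N$ grids cover with constant $C$. Comparing volumes in statement 3 of Lemma 3 gives $t\le 1$ and $N(1-t)^d\ge1$. Thus $C>n$ and $N\ge\alpha^{-d}$.

At a single level, statement 3 is the problem of covering a torus by cubes; see [4, 6, 11]. We use the standard random covering argument, with periodic phases so that all levels are handled at once.

Let $p\ge1$ be least such that $q:=n^p-1\ge2d/\alpha$. Then $p\le q<3nd/\alpha$. Choose $a_1,\dots,a_N\in(\mathbb Z/q\mathbb Z)^d$ independently and uniformly, and put $\theta_i(k)=[n^k]_q\,a_i/q$. These phases have period $p$. For each fixed $k$ they are independent and uniform on $(q^{-1}\mathbb Z/\mathbb Z)^d$.

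Divide $\mathbb T^d$ into the $q^d$ closed cubes $q^{-1}(c+[0,1]^d)$, with $c\in(\mathbb Z/q\mathbb Z)^d$. A given one lies in $\theta_i(k)+[0,\alpha]^d$ with probability at least
$$\Big(\frac{\lfloor\alpha q\rfloor}{q}\Big)^d\ge\alpha^d\Big(1-\frac1{2d}\Big)^d\ge\frac{\alpha^d}2.$$
So statement 3 fails with probability at most $pq^d\exp(-N\alpha^d/2)$. This is less than $1$ when $N\ge2(d+1)\alpha^{-d}\log(3nd/\alpha)$. ∎

## 7. Two further consequences

### 7.1 The criterion does not reduce to small subfamilies

Consider standard dyadic grids with $\theta_i(k)=[2^k]_q\,a_i/q$, where $q$ is odd and $a_i\in(\mathbb Z/q\mathbb Z)^d$. By (2) and Theorem A, they fail to be adjacent exactly when
$$\text{some }x\in(\mathbb Z/q\mathbb Z)^d\text{ agrees with every }a_i\text{ in at least one coordinate.}\tag{8}$$

For example, take $q=3$ and let the $a_i$ run over $\{0,1\}^d$. This family is adjacent. If one vector $a$ is removed, then $x=(1,\dots,1)-a$ satisfies (8). So no proper subfamily is adjacent.

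**Proposition 4.** *Deciding adjacency from the input $(d,q,a_1,\dots,a_N)$ is coNP-complete.*

*Proof.* Condition (8) is in NP. We reduce satisfiability to it.

Take a formula in conjunctive normal form in variables $x_1,\dots,x_d$, with no clause containing both a variable and its negation. List each clause $d+1$ times, and number the resulting copies $i=1,\dots,N$. Take an odd $q\ge N+2$. Set $a_{i,s}=1$ if copy $i$ contains $x_s$, set $a_{i,s}=0$ if it contains $\neg x_s$, and set $a_{i,s}=i+1$ otherwise.

A satisfying assignment satisfies (8). Conversely, let $x$ satisfy (8). At most $d$ copies agree with $x$ in a value outside $\{0,1\}$. So every clause has a copy that agrees with $x$ in a value $0$ or $1$. Replacing the other entries of $x$ by $0$ gives a satisfying assignment. ∎

### 7.2 Grids defined by the nesting axioms

In [1, Definition 1.1], an $n$-adic grid is any collection of half-open axis-parallel cubes with sides $n^k$, $k\in\mathbb Z$, such that the cubes of each size partition $\mathbb R^d$ and any two cubes are nested or disjoint. Call such a collection an *axiomatic grid*.

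For $d\ge2$ an axiomatic grid need not have the form $\mathcal G(\delta,\mathcal L)$, contrary to Proposition 3.3 in the arXiv version of [1]. For example, take the usual dyadic squares in the upper half-plane, and shift those in the lower half-plane by $(1/3,0)$. The local statement in Theorem A(b) lets us handle these grids too.

Let $\mathcal G$ be an axiomatic grid. Each of its cubes is subdivided in the usual way, because every axis-parallel segment across it is cut into $n$ equal intervals. Let $W(x)$ be the union of the cubes containing $x$. These sets partition $\mathbb R^d$.

Along the chain of cubes containing $x$, as the side tends to infinity, each endpoint in each coordinate either stabilizes or tends to infinity. So $W(x)$ is a product of sets of the forms $\mathbb R$, $[a,\infty)$ and $(-\infty,a)$. In particular it contains a translate of an orthant. Two translates of the same orthant intersect, so there are at most $2^d$ distinct sets $W$.

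The chain of cubes containing $x$ determines a standard grid $\mathcal G^W$, where $W=W(x)$. Every point of $W$ lies in exactly the same cubes of $\mathcal G$ as of $\mathcal G^W$.

Given axiomatic grids $\mathcal G_1,\dots,\mathcal G_N$, call a nonempty intersection $P=W_1\cap\dots\cap W_N$ of such sets a *region*. There are finitely many regions, and each has nonempty interior. Call $P$ *wide* if it contains arbitrarily large balls. Let $D^P$ be the function $D$ of the standard family $(\mathcal G_i^{W_i})_i$.

**Corollary 5.** *A finite family of axiomatic grids, with arbitrary bases, is adjacent if and only if $\liminf_{r\to0}D^P(r)>0$ for every region $P$, and $\liminf_{r\to\infty}D^P(r)>0$ for every wide region $P$.*

*Proof.* A ball centred in $P$ lies in the same cubes of the given family as of the family $(\mathcal G_i^{W_i})_i$.

Suppose one of the conditions fails for $P$. Fix $C$, and take $\eta$ and $R$ from Theorem A(b). We can choose $r$ and $y$ with $D^P(r)<\eta$ and $\overline{B(y,Rr)}\subset P$. Theorem A(b) then gives a ball centred in $P$ for which the constant $C$ fails.

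Conversely, suppose both conditions hold. By Theorem A(a), one constant works for all sufficiently small balls, and for all sufficiently large balls centred in wide regions.

For large $M$, each of the $2^d$ sets $\{x:\pm x_s>M\text{ for all }s\}$ lies in a single region, which is wide. So every point is within a bounded distance of a wide region. Hence every sufficiently large ball lies in a ball of twice the radius centred in a wide region. A ball of intermediate radius becomes sufficiently large after enlargement by a bounded factor. ∎
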